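\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\def\bC{\mathbb C}\def\bP{\mathbb P}\def\bT{\mathbb T}\def\bF{\mathbb F}
\def\cC{\mathcal C}\def\cM{\mathcal M}\def\cE{\mathcal E}
\def\cL{\mathcal L}\def\cN{\mathcal N}\def\cI{\mathcal I}
\def\fc{\mathfrak c}\def\fa{\mathfrak a}\def\ft{\mathfrak t}
\def\bs{\mathbf s}\def\p{\partial}
\def\td{\mathrm d}\def\triv{\mathrm{triv}}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ann}{Ann}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Variation of the lines through a point]{Maximal variation and a Torelli
theorem for the lines through a point of a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
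Let $X$ be any smooth complex hypersurface of dimension $n$ and degree $d$, with
$3\le d\le n$. The variety of lines through a point of $X$ depends on at least
$n-2$ moduli, and on exactly $n$ if $d=3$ or $n\ge 4d+4$. For $n\ge4d+4$, and for
cubics with $n\ge5$, the moduli map is generically injective modulo $\Aut(X)$,
and its image determines $X$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and context}

Let $X^n\subset\bP^{n+1}$ be an irreducible complex hypersurface of degree $d$,
where $3\le d\le n$. The lines on $X$ through a smooth point $x$ form a scheme
$\cC_x\subset\bP T_xX$, cut out by equations of degrees $2,\dots,d$. We call $x$
\emph{regular} if $\cC_x$ is smooth of codimension $d-1$. The general point of a
smooth $X$ is regular \cite[Example 1.4.2]{Hw}. The projective equivalence class
of $\cC_x$ defines a map
$$
\phi:X\dashrightarrow\cM_d
$$
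to the moduli space of smooth complete intersections of type $(2,\dots,d)$ in
$\bP^{n-1}$.

Hwang asked how $\cC_x$ varies with $x$. Landsberg and Robles
\cite[Theorem 4.5]{LR} proved that, for $d\ge4$, the differential $\td\phi_x$ has
rank $n$ whenever $\phi(x)$ lies in a certain open set $A_d\subset\cM_d$, defined
by a genericity condition. This covers the general hypersurface, and it leaves
two questions.
\begin{quote}
Is $\phi$ generically finite for \emph{every} smooth $X$? Can $X$ be recovered
from the image of $\phi$?
\end{quote}

The closest result we know for an arbitrary smooth $X$ is due to Fu and Hwang
\cite{FH}. It implies that $\phi$ is nonconstant if $\cC_x$ is covered by lines,
or is a curve and $d\ge4$. Hwang and Kim \cite{HK} proved maximal variation for
general double covers of projective space. Ciliberto and Verra \cite{CV} showed
that $\phi$ has degree $2074320$ for a general cubic threefold. For the parallel
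problem on hyperplane sections, see \cite{Bea,BMMN}.

\subsection{The results}

Write $\Aut(X)$ for the group of projective automorphisms of $X$. It is finite
when $X$ is smooth \cite{MM}. Consider the range
\begin{equation}\label{range}
n\ge4d+4,\qquad\text{or}\qquad d=3\ \text{ and }\ n\ge5 .
\end{equation}
We prove the following.

\begin{list}{}{\setlength{\leftmargin}{85pt}\setlength{\labelwidth}{80pt}}
\item[(Theorem \ref{thm:rank})] In the range \eqref{range}, $\phi$ is generically
finite for every smooth $X$. If $X$ is singular but its general point is regular,
then $\ker\td\phi_x$ is the tangent space to the orbit $\Aut(X)\cdot x$.
\item[(Theorem \ref{thm:torelli})] In the range \eqref{range}, a smooth $X$ is
determined by the image of $\phi$, and the general fiber of $\phi$ is one orbit
of $\Aut(X)$.
\item[(Theorem \ref{thm:all})] For all $3\le d\le n$ and every smooth $X$, the
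general fiber of $\phi$ has dimension at most two.
\item[(Theorem \ref{thm:cubic})] For every smooth cubic of dimension $n\ge3$,
$\phi$ is generically finite.
\end{list}

Thus, in the range \eqref{range}, the genericity condition of \cite{LR} can be
replaced by smoothness of $\cC_x$, and symmetry is then the only obstruction to
maximal variation. The first question is not completely settled: for
$4\le d\le n\le4d+3$ we do not exclude fibers of dimension one or two. The
theorem of \cite{LR} also applies to lines osculating to an order less than
$\deg X$. We do not improve it in that case; see \S\ref{sec:fermat}.

The proofs follow the plan of the variational Torelli theorem \cite{Do}, which is
to recover a variety from the tangent space to the image of its moduli map. Here
$\td\phi_x$ is induced by an endomorphism of the conormal module of $\cC_x$.
Theorem \ref{thm:rigid} shows that the image of $\td\phi_x$ essentially
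determines this endomorphism. The geometric consequences are drawn in Section
\ref{sec:descent}, and Section \ref{sec:examples} contains small cubics and
examples.

\section{Fubini forms and the differential of $\phi$}

\subsection{Notational conventions}

Let $T=\bC^n$, with coordinates $y$, and let $S=\bigoplus S_k$ be its ring of
polynomials. For $G\in S$ and $u\in T$, we write $\td G(y)\in T^*$ for the
differential and $\p_uG=\langle\td G,u\rangle$. The cone over $Y\subset\bP T$ is
$\widehat Y$. Throughout, the general point of $X$ is assumed to be regular.

\subsection{Fubini forms in coordinates}

Near a regular point, write $X$ as a graph $w=g(z)$, $z\in T$, in affine
coordinates. For a holomorphic function $\chi$ let
$\chi(z+y)=\sum_k\chi_k(z;y)$ be its Taylor expansion. If $D_u$ is the derivative
in $z$, then
\begin{equation}\label{taylor}
D_u\chi_k=\p_u\chi_{k+1}.
\end{equation}
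Up to constants, the Fubini forms are $F_k=g_k$, $k\ge2$ \cite[\S2.4]{LR}. Put
$I_{\le k}=(F_2,\dots,F_k)\subset S$ and let $\cC_k\subset\bP T$ be its zero
scheme. Then $\cC_d=\cC_x$, and we write $I=I_{\le d}$. This ideal is radical,
and $g$ is affine along the lines of $\cC_x$. Hence $F_k\in I$ for all $k\ge2$.

The first lemma is a variant of an argument of Landsberg \cite{La}.

\begin{lemma}\label{lem:smooth}
At a general point of $X$, each $\cC_k$ with $2\le k\le d$ is smooth of
codimension $k-1$.
\end{lemma}

\begin{proof}
Suppose this fails for some $k<d$. Locally there is then a holomorphic
$y(z)\neq0$ at which $F_2,\dots,F_k$ vanish and the covectors
$\alpha_j=\td F_j(z;y(z))$, $2\le j\le k$, are dependent. Let $M=-\p y/\p z$.
Differentiating $F_j(z;y(z))=0$ gives $\alpha_{j+1}=\alpha_j\circ M$ for
$j\le k$. The dependence therefore forces
$\alpha_{k+1}\in\langle\alpha_2,\dots,\alpha_k\rangle$, and Euler's formula gives
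$F_{k+1}(z;y(z))=0$. So the statement fails for $k+1$. By induction it fails for
$d$, contrary to regularity.
\end{proof}

From now on $x$ is general, unless stated otherwise. In particular $F_2$ is
nondegenerate. A smooth complete intersection of type $(2,3)$ has finitely many
projective automorphisms (\cite[Th\'eor\`eme 3.1]{Ben}; for $n=3$ it consists of
six points on a conic). Hence
\begin{equation}\label{aut}
\text{if $A\in\mathfrak{gl}(T)$ preserves $I_{\le3}$, then $A$ is a scalar.}
\end{equation}

\begin{lemma}\label{lem:conormal}
Let $2\le k\le d$.
\begin{enumerate}
\item[(a)] A nonzero covector is conormal to $\cC_k$ at only finitely many points.
\item[(b)] Let $k<n$, let $G\in I_{\le k}$ be homogeneous, and let $U\subset T$
have dimension $k-1$. If $\p_uG\in I_{\le k}$ for all $u\in U$, then
$G\in I_{\le k}^2$. If $\p_uG=0$ for all $u\in U$, then $G=0$.
\end{enumerate}
\end{lemma}

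\begin{proof}
(a) On the closed set where $\lambda=\sum\mu_j\,\td F_j(y)$, the $\mu_j$ are
sections of the negative bundles $\mathcal O(1-j)$ with no common zero. So this
set contains no curve.

(b) The variety $\cC_k$ is irreducible and lies in no hyperplane. Suppose that at
each of its points some nonzero conormal vanishes on $U$. Then an irreducible
family of conormal pairs in $\cC_k\times\bP U^\perp$ dominates $\cC_k$. Both
factors have dimension $n-k$, so by (a) the family dominates $\bP U^\perp$. A
general hyperplane containing $\bP U$ is then tangent to $\cC_k$ outside $\bP U$,
contrary to Bertini's theorem.

Hence the square matrix $(\p_uF_j)$, with $u$ running over a basis of $U$, is
invertible at the general point of $\cC_k$. Writing $G=\sum a_jF_j$ gives the
first assertion. It also follows that $\widehat\cC_k\to T/U$ is dominant, which
gives the second.
\end{proof}

The following $(n+1)$-dimensional space of quartics will appear in
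\S\ref{sec:fields}:
$$
\ft=\{\,cF_2^2+F_2\,\p_aF_3-F_3\,\p_aF_2\mid c\in\bC,\ a\in T\,\}.
$$

\begin{lemma}\label{lem:quintic}
Let $n\ge4$. If $G\in I$ is a nonzero quintic, then $U=\{u\mid\p_uG\in\ft\}$ has
dimension at most $3$. In particular, by Euler's formula, a quintic with all its
partial derivatives in $\ft$ is zero.
\end{lemma}

\begin{proof}
Suppose $\dim U\ge4$. We first show that $G\in I^2$. This follows from Lemma
\ref{lem:conormal}(b) if $\min(d,5)<n$, and from smoothness if $U=T$. In the
remaining case $n=d=5$ and $U$ is a hyperplane. If $G\notin I_{\le4}$, then at
each $y\in\cC_5$ the covector $\td G(y)$ is nonzero and kills both $U$ and $y$.
This puts $\cC_5$ in $\bP U$, which is impossible. So $G\in I_{\le4}$, and Lemma
\ref{lem:conormal}(b) applies with $k=4$.

Thus $G=F_2(bF_3+\ell F_2)$ with $b\in\bC$ and $\ell\in S_1$. For $u\in U$ write
$\p_uG=cF_2^2+F_2\p_aF_3-F_3\p_aF_2$. Reduction modulo $F_2$ gives $a=-bu$, and
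then $b\,\p_uF_3+\ell\,\p_uF_2\in(F_2)$. Lemma \ref{lem:conormal}(b) with $k=3$
gives $bF_3+\ell F_2=0$.
\end{proof}

\subsection{The differential}\label{sec:diff}

The tangent space to the orbifold $\cM_d$ at $\phi(x)$ is
$$
\bT=\Hom_S(I,S/I)_0\,/\,\mathfrak{gl}(T),
$$
where $A\in\mathfrak{gl}(T)$ acts by $G\mapsto\langle\td G,Ay\rangle$. The module
$I/I^2$ is free over $S/I$ with basis $F_2,\dots,F_d$. Let $\cE$ be the space of
its endomorphisms of degree one. Each $\theta\in\cE$ defines a linear map
$$
\nu_\theta:T\to\bT,\qquad \nu_\theta(u)=\big[\,G\mapsto\p_u\theta(G)\,\big].
$$
Define $\bs\in\cE$ by $\bs(F_k)=F_{k+1}$ for $2\le k\le d$. By \eqref{taylor}, at
every regular point
\begin{equation}\label{dphi}
\td\phi_x=\nu_{\bs}.
\end{equation}
This restates \cite[Theorem 3.2]{LR}.

We call $\theta$ \emph{trivial} if $\theta(G)=\ell G+F_2\,\p_aG$ for some
$\ell\in S_1$ and $a\in T$. In this case
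\begin{equation}\label{trivial}
\p_u\theta(G)\equiv\langle\td G,\ \ell(y)u+\p_uF_2(y)\,a\rangle\pmod I,
\end{equation}
so $\nu_\theta=0$.

\section{Rigidity in terms of Fubini forms}

\begin{theorem}\label{thm:rigid}
Assume \eqref{range}. If $\theta\in\cE$ and $\nu_\theta(T)\subset\nu_\bs(T)$,
then $\theta-c\,\bs$ is trivial for some $c\in\bC$.
\end{theorem}

The case $d=3$ is proved in \S\ref{sec:three} and the case $d\ge4$ in
\S\ref{sec:proof}.

\subsection{A quadric and a cubic}\label{sec:three}

Recall that a regular sequence of quadrics has no linear syzygy. This has the
following consequence.
\begin{itemize}
\item[$(*)$] Let $y_1,y_2,y_3$ be independent linear forms, and let
$\beta_1,\beta_2,\beta_3$ be linear forms. If the minors
$m_{ij}=y_i\beta_j-y_j\beta_i$ lie in an ideal generated by a regular sequence of
quadrics, then $\beta_i=cy_i$ for a constant $c$.
\end{itemize}
Indeed, the relation $y_1m_{23}+y_2m_{31}+y_3m_{12}=0$ forces all $m_{ij}=0$.

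\begin{lemma}\label{lem:artin}
Let $R=P/\fc$, where $P$ is a polynomial ring in $m$ variables and $\fc$ is
generated by a regular sequence of $m$ quadrics.
\begin{enumerate}
\item[(a)] A nonzero $h\in R_2$ is killed by at most two independent linear forms.
\item[(b)] If $h,h'\in R_2$ are independent, then
$\dim\{y\in R_1\mid yh\in R_1h'\}\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $R$ is Gorenstein with socle degree $m$, so $P/\Ann(h)$ is nonzero in
degree $m-2$. Suppose that $\fa\subset\Ann(h)$ and that $P/\fa$ is
Cohen--Macaulay of codimension $j$ and regularity $r$. Its quotient by $m-j$
general quadrics of $\fc$ vanishes above degree $r+m-j$. Hence $j\le r+2$. Taking
$r=0$ proves (a).

For (b), suppose that $yh=\beta(y)h'$ for all $y$ in a five-dimensional space
$V\subset P_1$, with $\beta:V\to P_1$ linear. The ideal $\fa$ of the minors
$y\beta(y')-y'\beta(y)$ kills $h$ and $h'$. The space $V_b=\ker(\beta-b)$ is zero
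for all but finitely many $b\in\bC$. It kills $h-bh'$, so $\dim V_b\le2$.

The zero set of $\fa$ is the union of the linear spaces defined by $V$ and by
$(\beta-b)V$, $b\in\bC$. If $\dim V_b\le1$ for all $b$, then $\fa$ has the
expected codimension $4$. By the Eagon--Northcott complex, $P/\fa$ is
Cohen--Macaulay of regularity $1$. This contradicts $j\le r+2$.

So $\dim V_b=2$ for some $b$. Then $P/\Ann(h-bh')$ is a quotient of a complete
intersection of $m-2$ quadrics in $P/(V_b)$. It is nonzero in the socle degree
$m-2$, so it equals that complete intersection. Applying $(*)$ in $P/(V_b)$ gives
$(\beta-c)V\subset V_b$ for some $c$. Hence $\dim V_c\ge3$, a contradiction.
\end{proof}

In the next statement, the definitions of \S\ref{sec:diff} are applied to
$I_{\le3}$ in place of $I$. Part (b) contains Theorem \ref{thm:rigid} for $d=3$.

\begin{proposition}\label{prop:three}
Let $\theta,\theta_0$ be endomorphisms of degree one of $I_{\le3}/I_{\le3}^2$.
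\begin{enumerate}
\item[(a)] If $\dim\ker\nu_\theta\ge3$, then $\theta$ is trivial.
\item[(b)] If $n\ge5$, $\theta_0(F_2)=F_3$ and
$\nu_\theta(T)\subset\nu_{\theta_0}(T)$, then $\theta-c\,\theta_0$ is trivial for
some $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $F_2$ is nondegenerate, we may subtract a trivial endomorphism to get
$\theta(F_2)=bF_3$ and $\theta(F_3)=qF_2$, with $b\in\bC$ and $q\in S_2$.
Normalize $\theta_0$ in the same way. Let $J\subset S[t]$ be the Jacobian ideal
of $tF_2+F_3$. It is generated by the $n+1$ quadrics $F_2$ and
$t\,\p_iF_2+\p_iF_3$, and it contains $F_3$. As $\cC_2$ and $\cC_3$ are smooth,
$J$ defines the reduced point $o=\{y=0\}$ of $\bP^n$.

The rule $(\dot F_2,\dot F_3)\mapsto t\dot F_2+\dot F_3$ induces a map
$\bT\to(S[t]/J)_3$. It sends $\nu_\theta(u)$ to
$$
bt\,\p_uF_3+q\,\p_uF_2\ \equiv\ h_\theta\,\p_uF_2,\qquad
\text{where }h_\theta=q-bt^2 .
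$$
If $h_\theta\in J$, then $b=0$ and $q\in\bC F_2$, so $\theta=0$.

(a) There are independent $y_1,y_2,y_3\in S_1$ with $y_ih_\theta\in J$. Write
$J=\fc+(h')$, where $\fc$ is generated by $n$ general quadrics of $J$. These
define a finite complete intersection $\Gamma$ that is reduced at $o$, and $h'$
vanishes at no other point of $\Gamma$. Write $y_ih_\theta\equiv\beta_ih'$ modulo
$\fc$. The minors $y_i\beta_j-y_j\beta_i$ kill $h'$ modulo $\fc$ and vanish at
$o$. So they vanish on $\Gamma$, and hence lie in $\fc$. By $(*)$,
$\beta_i=cy_i$.

Thus $y_1,y_2,y_3$ kill $h_\theta-ch'$ modulo $\fc$. If this element were nonzero
modulo $\fc$, it would remain so modulo a further general quadric, contrary to
Lemma \ref{lem:artin}(a). Hence $h_\theta\in J$.

(b) Since $h_{\theta_0}(o)\neq0$, we can write $J+(h_{\theta_0})=\fc+(h')$, where
now $\fc$ is generated by a regular sequence of $n+1$ quadrics and
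$h'\notin\fc$. By hypothesis $S_1h_\theta$ lies in this ideal. As $n\ge5$, Lemma
\ref{lem:artin}(b) gives $h_\theta\in\fc+\bC h'$. So
$h_\theta-c\,h_{\theta_0}\in J$ for some $c$.
\end{proof}

\subsection{A degree estimate}

The next lemma says that a tensor is degenerate if it supplies linear syzygies on
a subvariety of small codimension. The quantity it bounds is the geometric rank
of Kopparty, Moshkovitz and Zuiddam \cite{KMZ}.

\begin{lemma}\label{lem:bezout}
Let $\delta\ge3$, and let $Y\subset\bP T$ be irreducible of codimension
$e=2\delta-1$. Let $q:T\to T^*$ be homogeneous of degree $\delta$ with no zero on
$Y$. Let $\sigma:T\times T\to T$ be bilinear, and suppose that
$\langle q(y),\sigma(u,y)\rangle=0$ for all $y\in Y$ and $u\in T$. Then
$$
\cI=\{(y,\lambda)\in Y\times\bP T^*\mid\langle\lambda,\sigma(u,y)\rangle=0
\text{ for all }u\in T\}
$$
has a component of codimension at most $e+5$ in $Y\times\bP T^*$.
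\end{lemma}

\begin{proof}
Suppose not, and put $m=\dim Y$. Then the equations given by $e+6$ general
vectors $u_i$ already define a set of codimension at least $e+6$. Let
$\Lambda\subset T^*$ be a general subspace with basis
$\lambda_0,\dots,\lambda_e$. That set meets $Y\times\bP\Lambda$ in dimension at
most $m-6$. Therefore
$$
\Delta=\{y\in Y\mid\rank\big(\langle\lambda_j,\sigma(u_i,y)\rangle\big)\le e\}
$$
has dimension at most $m-6$. The $(e+1)\times(e+6)$ matrices of rank at most $e$
form a variety of degree $\binom{e+6}6$, and our matrix is linear in $y$. By
B\'ezout's inequality, the degrees of the components of $\Delta$ add up to at
most $\binom{e+6}6\deg Y$.

By Bertini's theorem, $C=\{y\in Y\mid q(y)\in\Lambda\}$ consists of
$\delta^m\deg Y$ distinct points. By hypothesis $C\subset\Delta$. Since $C$ is
cut out on $Y$ by forms of degree $\delta$, a subvariety of $Y$ of dimension $j$
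and degree $k$ contains at most $k\delta^j$ points of $C$. It follows that
$$
1\ \le\ \delta^{-6}\binom{2\delta+5}6\ =\
\frac1{720}\prod_{i=0}^5\Big(2+\frac i\delta\Big)\ \le\ \frac{462}{729},
$$
which is absurd.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid} for $d\ge4$}\label{sec:proof}

By hypothesis there are a linear map $B:T\to T$ and a bilinear map
$\sigma:T\times T\to T$ such that, for all $G\in I$ and $u\in T$,
\begin{equation}\label{main}
\p_u\theta(G)\equiv\p_{Bu}\,\bs(G)+\langle\td G(y),\sigma(u,y)\rangle\pmod I .
\end{equation}
When $G$ has degree $k$, this is a congruence modulo $I_{\le k}$. We may change
$\theta$ by multiples of $\bs$ and by trivial endomorphisms, adjusting $B$ and
$\sigma$ accordingly. The goal is to reach $\theta=0$.

\smallskip
\emph{Step 1: $\sigma$ is degenerate.}
Write $F_{d+1}=\sum_{j=2}^dp_jF_j$ and put $\Phi=F_d-\sum_{j=3}^dp_jF_{j-1}$.
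Then $F_2,\dots,F_{d-1},\Phi$ generate $I$, and
$$
\bs(\Phi)=p_2F_2 .
$$
Subtract from $\theta$ first a multiple of $\bs$, and then multiplication by a
linear form, so that
$$
\theta(F_3)=\ell_1F_3+q_1F_2,\qquad\theta(\Phi)=\sum_{j=2}^{d-1}h_jF_j .
$$
By Euler's formula we may add a term $\mu(u)y$ to $\sigma$ so that \eqref{main}
for $G=\Phi$ holds modulo $I_{\le d-1}$.

Choose an irreducible $Y\subset\bP T$ of codimension $2d-3$ on which the $2d-3$
forms
$$
F_2,\dots,F_{d-1},\quad h_2,\dots,h_{d-1},\quad p_2
$$
vanish. Then $\langle\td\Phi(y),\sigma(u,y)\rangle=0$ on $Y$. Moreover $\td\Phi$
has no zero on $Y$, since by Euler's formula a zero would be a singular point of
$\cC_d$. Apply Lemma \ref{lem:bezout} with $\delta=d-1$. We obtain a closed
irreducible set $\widehat\cI\subset\widehat Y\times T^*$, stable under scaling of
each factor, on which $\langle\lambda,\sigma(u,y)\rangle=0$ for all $u$, with
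$$
\dim\widehat\cI\ \ge\ 2n-(2d-3)-(2d+2)\ \ge\ n+5 .
$$

\smallskip
\emph{Step 2: $\theta$ is trivial on $F_2$ and $F_3$.}
The $n+2$ equations $\lambda=\td F_3(y)$ and $\ell_1(y)=q_1(y)=0$ hold at the
origin of $\widehat\cI$. So their solutions in $\widehat\cI$ project to a cone in
$\widehat Y$ of dimension at least $3$. On this cone, \eqref{main} for $G=F_3$
says that $\td F_4(y)\circ B=0$. Since $\cC_4$ is smooth, $\td F_4$ vanishes only
at the vertex, so it is a finite map on the cone. Hence $\dim\ker B\ge3$.

Now $\ker B\subset\ker\nu_\theta$. By Proposition \ref{prop:three}(a), $\theta$
agrees on $F_2$ and $F_3$ with a trivial endomorphism
$G\mapsto\ell G+F_2\p_aG$. Subtract it from $\theta$, and change $\sigma$ as in
\eqref{trivial}. The relation $\langle\lambda,\sigma(u,y)\rangle=0$ persists on
$$
\widehat\cI'=\widehat\cI\cap\{\ell(y)=\langle\lambda,a\rangle=0\},
$$
all of whose components have dimension at least $n+3$.

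\smallskip
\emph{Step 3: $\theta=0$.}
Suppose not, and let $k$ be least with $\theta(F_k)\neq0$. Then $4\le k\le d$.
Put $k'=\min(k+1,d)$. If $u\in\ker B$, then $\sigma(u,\cdot)$ preserves
$I_{\le3}$ by \eqref{main}, so it is a scalar by \eqref{aut}. Then \eqref{main}
gives $\p_u\theta(F_k)\in I_{\le k'}$. By Lemma \ref{lem:conormal}(b),
\begin{equation}\label{upper}
\dim\ker B\le k'-2 .
\end{equation}

Let $\Sigma\subset T\times\bC^{k-3}$ be the set of $(y,\mu_2,\dots,\mu_{k-2})$
with
$$
\Big(y,\ \td F_{k-1}(y)+\sum_{j=2}^{k-2}\mu_j\,\td F_j(y)\Big)\in\widehat\cI',
\qquad F_k(y)=0 .
$$
It contains the origin. The first condition has codimension at most $n-3$, and it
implies the second when $k<d$. So $\Sigma$ has a component of dimension at least
$k'-1$. As $k'-1>k-3$, we have $y\neq0$ at its general point.

By \eqref{main} for $G=F_2,\dots,F_{k-1}$, the covector
$$
\lambda'=\td F_k(y)+\sum_{j=2}^{k-2}\mu_j\,\td F_{j+1}(y)
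$$
satisfies $\lambda'\circ B=0$ on $\Sigma$. Where $y\ne0$, the map
$(y,\mu)\mapsto\lambda'$ has finite fibers. Indeed, $\lambda'$ is a nonzero
conormal to $\cC_k$ at $[y]$, so Lemma \ref{lem:conormal}(a) leaves finitely many
choices for $[y]$. The coefficient $1$ of $\td F_k(y)$ leaves finitely many for
$y$, and then $\mu$ is determined. Hence $\dim\ker B\ge k'-1$, contradicting
\eqref{upper}. \qed

\section{The map to $\cM_d$}\label{sec:descent}

\subsection{Projective vector fields}\label{sec:fields}

To a vector field $\xi$ on $\bP^{n+1}$ associate its normal component
$\chi=\xi(w-g(z))|_X$. These functions of $z$ form a finite-dimensional space
$\cL$, and $\chi=0$ exactly when $\xi$ is tangent to $X$.

Center the coordinates at $x$ so that $g=O(|z|^2)$. This does not change the
function $w-g$. With $E=\sum z_i\p_i$, we have
$$
\chi=(\text{affine})+\p_vg+\langle\td g,Az\rangle
     +cg+g\,\p_ag+(\ell+c'g)(g-Eg),
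$$
where $-v$ is the tangential part of $\xi(x)$, and the coefficients are arbitrary.
Therefore
\begin{equation}\label{chi}
\chi_k\equiv\p_vF_{k+1}+\langle\td F_k,Ay\rangle\pmod I\qquad(k\ge2).
\end{equation}

For $3\le j\le d$, let $\cL_j\subset\cL$ consist of those $\chi$ with
$\chi_k\in I$ for $0\le k\le j$. Let $K_j\subset T$ be the kernel of the
differential of the moduli map $x\mapsto[\cC_j]$, so that $K_d=\ker\td\phi_x$.
Let $\cL_\triv\subset\cL_d$ be spanned by
$$
g,\quad Eg-2g,\quad \ell\,(Eg-g),\quad
g\,\p_ag-(\p_aF_2)(Eg-g),\quad g\,(Eg-g).
$$
These correspond to $v=0$ and scalar $A$. Their initial forms are
$$
F_2,\quad F_3,\quad \ell F_2,\quad F_2\p_aF_3-F_3\p_aF_2,\quad F_2^2 .
$$
Thus $\dim\cL_\triv=2n+3$. Every class in $\cL_j/\cL_\triv$ has a representative
of order at least $4$ at $x$, and the remaining freedom is exactly that of
changing $\chi_4$ by an element of $\ft$. By \eqref{chi} and \eqref{aut}, the map
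$\chi\mapsto v$ induces an isomorphism
\begin{equation}\label{kernel}
\cL_j/\cL_\triv\ \simeq\ K_j\,/\,T_x(\Aut(X)\cdot x).
\end{equation}

Let $f$ be the equation of $X$. Up to a unit, $\chi$ is the section $\xi f$ of
$\mathcal O_X(d)$. If $\chi\in\cL_d$, this section vanishes to order $d+1$ on
each line of $\cC_x$, hence identically on it. So $\chi_k\in I$ for all $k$, and
we can define $\theta_\chi\in\cE$ by
$$
\theta_\chi(F_k)=\bs(\chi_k)-\chi_{k+1},\qquad 2\le k\le d .
$$

Near a general point, the spaces $\cL_j$ and the subspaces defined by orders of
vanishing form vector bundles. Given a local section $z\mapsto\chi^z\in\cL$ with
value $\chi$ at $x$, let $\dot\chi\in\cL$ be its derivative at $x$ in a direction
$u$. By \eqref{taylor},
\begin{equation}\label{prolong}
\text{if $\chi^z_k(z;\cdot)=0$ for all $z$, then }\dot\chi_k=-\p_u\chi_{k+1}.
\end{equation}

\begin{lemma}\label{lem:derivative}
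For a local section of $\cL_d$ and $2\le k\le d$, we have
$\dot\chi_k\equiv\p_u\theta_\chi(F_k)$ modulo $I$. Consequently
$\nu_{\theta_\chi}(T)\subset\nu_\bs(T)$ for every $\chi\in\cL_d$.
\end{lemma}

\begin{proof}
Write $\chi^z_k(z;y)=\sum_jm_j(z;y)F_j(z;y)$ and apply $D_u$. Modulo $I$ we get
$\dot\chi_k+\p_u\chi_{k+1}\equiv\sum_jm_j\,\p_uF_{j+1}\equiv\p_u\bs(\chi_k)$. For
the second assertion, apply \eqref{chi} to $\dot\chi$.
\end{proof}

Suppose that $\chi\in\cL_d$ has order at least $4$. Then $\theta_\chi(F_2)=0$ and
$\theta_\chi(F_3)=-\chi_4$. If $\theta_\chi-c\,\bs$ is trivial, with data
$(\ell,a)$, then evaluation on $F_2$ gives $c=0$ and $\ell=-\p_aF_2$. Evaluation
on $F_3$ now shows:
\begin{equation}\label{quartic}
\begin{gathered}
\text{if $\theta_\chi-c\,\bs$ is trivial, then $\chi_4\in\ft$;}\\
\text{if moreover $\chi_4=0$, then $\theta_\chi=0$.}
\end{gathered}
\end{equation}
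We write $\cN$ for the space of elements of $\cL_d$ of order at least $5$.

\subsection{Maximal variation and the Torelli theorem}

\begin{theorem}\label{thm:rank}
Assume \eqref{range}. Let $X^n\subset\bP^{n+1}$ be an irreducible hypersurface of
degree $d$ whose general point is regular. Then
$\ker\td\phi_x=T_x(\Aut(X)\cdot x)$ for general $x$. In particular, if $X$ is
smooth, then $\rank\td\phi_x=n$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:derivative} and Theorem \ref{thm:rigid}, \eqref{quartic}
applies to every $\chi\in\cL_d$ of order at least $4$. Hence
$\cL_d=\cL_\triv\oplus\cN$, and $\theta_\chi=0$ for $\chi\in\cN$.

Take a local section of $\cN$. By \eqref{prolong}, $\dot\chi$ has order at least
$4$ and $\dot\chi_4=-\p_u\chi_5$. By Lemma \ref{lem:derivative},
$\dot\chi\in\cL_d$. So \eqref{quartic}, applied to $\dot\chi$, gives
$\p_u\chi_5\in\ft$ for every $u$. Then $\chi_5=0$ by Lemma \ref{lem:quintic}, and
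so $\dot\chi\in\cN$.

The subspace $\cN\subset\cL$ is therefore locally independent of the point. Its
elements vanish at all points near $x$, so $\cN=0$. Now apply \eqref{kernel}.
\end{proof}

We will use the extension theorem of Hwang and Mok \cite[Main Theorem]{HM} in the
following form. \emph{Let $X,X'$ be Fano manifolds of Picard number one. Suppose
that the variety of minimal rational tangents at a general point of $X$ is
irreducible, of positive dimension, and has generically finite Gauss map. Then a
biholomorphism between connected open subsets of $X$ and $X'$, whose differential
identifies the varieties of minimal rational tangents, extends to an isomorphism
$X\to X'$.} For smooth hypersurfaces with $3\le d<n$ these varieties are the
$\cC_x$, and the hypothesis holds by Lemma \ref{lem:conormal}(a). The resulting
isomorphism preserves $\mathcal O(1)$, so it is projective.

\begin{theorem}\label{thm:torelli}
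Assume \eqref{range}, and let $X,X'\subset\bP^{n+1}$ be smooth hypersurfaces of
degree $d$, possibly equal. There is a dense Zariski open set $X^\circ\subset X$
with the following property. For $x\in X^\circ$ and any $x'\in X'$, the schemes
$\cC_x$ and $\cC_{x'}$ are projectively equivalent if and only if a projective
transformation carries $(X,x)$ to $(X',x')$.
\end{theorem}

\begin{proof}
Consider the variety of triples $(x,x',\iota)$, where $x$ and $x'$ are regular
and $\iota:T_xX\to T_{x'}X'$ is an isomorphism carrying $\cC_x$ to $\cC_{x'}$.
Let $Z$ be a component that dominates $X$. Through a general point of $Z$ there
is a local holomorphic section $x\mapsto(x,\psi(x),\iota_x)$.

Use $\iota_x$ to identify the two ideals and the two spaces $\bT$.
Differentiating the equation $\iota_x(\cC_x)=\cC_{\psi(x)}$ gives
$\td\phi_x=\td\phi'_{\psi(x)}\circ\td\psi_x$. By Theorem \ref{thm:rank},
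$\td\phi_x$ is injective, so $\td\psi_x$ is invertible. Let $\bs'\in\cE$ be the
endomorphism defined by the Fubini forms of $X'$ at $\psi(x)$. By \eqref{dphi},
$$
\nu_{\bs'}=\nu_\bs\circ\td\psi_x^{-1}\circ\iota_x .
$$
Theorem \ref{thm:rigid} gives $\nu_{\bs'}=c\,\nu_\bs$, and hence
$\iota_x=c\,\td\psi_x$. So $\td\psi_x$ itself carries $\cC_x$ to $\cC_{\psi(x)}$.
By the extension theorem, $\psi$ is the restriction of a projective isomorphism
$X\to X'$.

There are only finitely many such isomorphisms, so the image of $Z$ in
$X\times X'$ lies in the graph of one of them. Take for $X^\circ$ the set of
regular points outside the closures of the images of the components that do not
dominate $X$.
\end{proof}

\subsection{A bound in all degrees}

\begin{lemma}\label{lem:hessian}
If $X$ is smooth, then $K_3\neq T$ at a general point.
\end{lemma}

\begin{proof}
Suppose $K_3=T$. Then the $\cC_3$ at general points are all projectively
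equivalent. The Gauss map of $X$ is finite, and it ramifies along the nonempty
Hessian divisor. Near a general point of a component $H=\{s=0\}$ of that divisor,
its restriction to $H$ is an immersion. So along $H$ the kernel of $F_2$ is a
line transverse to $H$. Choose a local frame $e_1,\dots,e_n$ in which
$$
F_2=\epsilon y_1^2+y_2^2+\dots+y_n^2,\qquad
\epsilon=s^m\cdot(\text{unit}),\quad m\ge1 .
$$
Differentiating $F_2(e_1)=\epsilon$ gives
$\p_uF_3(e_1)=D_u\epsilon+O(\epsilon)$. So the coefficient of $y_1^3$ in $F_3$
has order exactly $m-1$ in $s$, and those of $y_1^2y_i$ have order at least
$m-1$.

Approach $H$ along a general arc, and rescale $y_1$ to make $F_2$ equal to
$Q=\sum y_i^2$. The coefficient of $y_1^3$ now has order $-1-m/2$. All the others
have order at least $\min(-1,-m/2)$. Thus $[F_3]\to[y_1^3]$.

Identify $S_3/QS_1$ with the harmonic cubics. Let $N$ be the $O(Q)$-invariant
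quadratic form on this space that is positive on real cubics. Let $\Delta$ be the
discriminant of $\{Q=C=0\}$, of degree $k$ in $C$. Along the arc $\cC_3$ is
smooth and of fixed projective type, so $N(F_3)^k=c\,\Delta(F_3)^2$ for a
constant $c$. Since $\Delta(y_1^3)=0$, the limit gives $N(y_1^3)=0$. This is
false, because the harmonic part of $y_1^3$ is real and nonzero.
\end{proof}

\begin{theorem}\label{thm:all}
Let $X^n\subset\bP^{n+1}$ be any smooth hypersurface of degree $d$, with
$3\le d\le n$. Then $\rank\td\phi_x\ge n-2$ for general $x$.
\end{theorem}

\begin{proof}
For $d=3$, apply Proposition \ref{prop:three}(a) to $\bs$. Let $d\ge4$.

Suppose first that some $\chi\in\cL_d$ of order $4$ has $\chi_4\notin\ft$. Choose
$c$ so that $\theta=\theta_\chi-c\,\bs$ maps $F_3$ into $I_{\le3}$. The proof of
\eqref{quartic} used only $F_2$ and $F_3$, so $\theta$ induces a nontrivial
endomorphism of $I_{\le3}/I_{\le3}^2$. Proposition \ref{prop:three}(a) gives
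$\rank\nu_\theta\ge n-2$. By Lemma \ref{lem:derivative},
$\rank\nu_\bs\ge n-2$.

Otherwise $K_d\simeq\cN$ by \eqref{kernel}, and we may assume $\cN\ne0$. Let
$\bF_j$ be the space of the forms $\chi_j$, for $\chi\in\cL$ of order at least
$j$. By \eqref{prolong}, $\p_u\bF_{j+1}\subset\bF_j$; this is Cartan's
prolongation property \cite{IL}. Put $r_4=\dim\bF_4/\ft$, and $r_j=\dim\bF_j$ for
$j\ge5$. By \eqref{kernel} and Lemma \ref{lem:hessian},
$$
\sum_{j\ge4}r_j=\dim K_3\le n-1 .
$$
Let $i\ge5$ be the least order of a nonzero element of $\cN$, and let
$G\in\bF_i\cap I$ be its initial form. Then $\dim\cN\le\sum_{j\ge i}r_j$, so it
suffices to prove that
$$
r_4+\dots+r_{i-1}\ge n-3 .
$$

For $i=5$ this is Lemma \ref{lem:quintic}. Let $i\ge6$. The derivatives of $G$
show that $r_j\ge1$ for $5\le j<i$, and then $r_4\ge1$ by Lemma
\ref{lem:quintic}. Moreover $r_{i-1}\ge n-i+2$. For $i<n$ this follows from Lemma
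\ref{lem:conormal}(b) with $k=\min(i,d)$. For $i\ge n$ it holds because $I$
contains no power of a linear form, so that $r_{i-1}\ge2$. The sum is therefore
at least $(i-5)+(n-i+2)=n-3$.
\end{proof}

\section{Small cubics and examples}\label{sec:examples}

\subsection{Cubic threefolds and fourfolds}

Here we pass to the Jacobian ring, as Beauville does for hyperplane sections
\cite{Bea}. The device of differentiating with respect to a linear form is used
in \cite{BFP}.

\begin{theorem}\label{thm:cubic}
For every smooth cubic of dimension $n\ge3$, $\rank\td\phi_x=n$ at a general
point.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:rank} we may assume $n\le4$. Let $R$ be the Jacobian ring of
$f$. We claim that a general linear form $\ell$ acts injectively on $R_2$. For
$n=3$ this is the weak Lefschetz property for complete intersections of five
quadrics in five variables, due to Alzati and Re \cite{AR}.

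Let $n=4$, and suppose $\ell h=0$ with $0\neq h\in R_2$ depending holomorphically
on a general $\ell$. Differentiation gives $R_1h\subset\ell R_2$. Write
$R/(\ell)=R'/(h')$, where $R'$ is a complete intersection of five quadrics in
five variables and $h'\in R'_2$. By Lemma \ref{lem:artin}, $h$ vanishes in
$R/(\ell)$. So $\ell^2m=0$ for a nonzero linear form $m=m(\ell)$. It is not a
multiple of $\ell$, because cubes span $R_3\ne0$. Differentiating twice gives
$mR'_2\subset h'R'_1$. But $\dim mR'_2=10-\dim(R'/(m))_3\ge6$, while
$\dim h'R_1'\le5$. This proves the claim.

The forms $\ell$ for which injectivity fails are zeros of a nonzero minor of
degree $\binom{n+2}2$. The dual of $X$ is an irreducible hypersurface of the
larger degree $3\cdot2^n$. So the equation $\ell$ of a general tangent hyperplane
acts injectively on $R_2$.

Let $\chi\in\cL_3$. The corresponding cubic $\xi f$ lies in the Jacobian ideal.
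It vanishes on the cone of lines through $x$, whose ideal is $(\ell,\p_xf,f)$.
Write $\xi f=cf+\ell'\p_xf+\ell h$. Then $\ell h=0$ in $R$, so $h$ is a
combination of partial derivatives of $f$. Modulo $f$, such cubics form a space
of dimension at most $2(n+2)-1=\dim\cL_\triv$. Now apply \eqref{kernel}.
\end{proof}

\noindent{\it Remark.} For $n=3$, the moduli space of six points on a conic has
dimension three. So $\phi$ is dominant for every smooth cubic threefold, and
Theorem \ref{thm:torelli} fails. Among cubics, it is left open only for $n=4$.

\subsection{Fermat examples}\label{sec:fermat}

The orbits in Theorem \ref{thm:rank} can have positive dimension. The
hypersurface $w=\sum z_i^d$ carries an action of $\bC^*$. Its Fubini forms at
$z=(1,\dots,1)$ are multiples of the power sums of degrees $2,\dots,d$. A
singular point of their zero scheme would have at most $d-2$ distinct nonzero
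coordinates, which the Vandermonde determinant excludes. So the general point is
regular.

Finally, the osculating lines of a fixed order do not determine a hypersurface of
higher degree. On $\sum_{i=0}^{n+1}x_i^D=0$, put $a_i=x_i^D$ and substitute
$x_i(1+ty_i)$ for $x_i$. For $k\le D$, the variety $\cC_k$ at a general point is
given by $\sum_ia_iy_i^j=0$, $1\le j\le k$, modulo $(1,\dots,1)$. The only
constraint on $a$ is $\sum a_i=0$. So the image of the moduli map of $\cC_k$ is
the same for all $D\ge k$.

\end{document}
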